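# Private M-posteriors with learned priors: optimal rates for convex optimization in $\ell_1$ and related geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the minimax excess risk of $(\varepsilon,\delta)$-differentially private stochastic convex optimization with Lipschitz losses over the $\ell_1$ ball of $\mathbb R^d$. For $n\ge2$ observations, $\varepsilon\le1$ and $\delta\le n^{-2}$, it is
$$\min\Big\{1,\ \sqrt{\frac{\log(2d)}{n}}+\frac{\sqrt{d\min\{d,\log(1/\delta)\}}}{\varepsilon n}\Big\}.$$
The best earlier bound under approximate privacy has an extra factor $\sqrt{\log d}$ in the second term, and Gopi, Lee, Liu, Shen and Tian asked whether this factor is necessary. We show that it is not. Our mechanism releases one draw from an M-posterior whose prior is centered using noisy cube roots of earlier posterior modes. It is also optimal for $\ell_p$ and Schatten-$p$ norms, uniformly over $p\in[1,2]$, and it attains the optimal cost of privacy for a class of norms that includes the group lasso and $k$-support norms.

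## 1. Introduction

Many statistical procedures minimize a convex loss over a norm ball, with the norm chosen to encode structure such as sparsity or low rank. When the data are sensitive, the result is often required to be differentially private (Dwork et al., 2006). In Euclidean geometry the price of this requirement is understood. With $n$ observations in dimension $d$, the optimal excess risk for Lipschitz losses is of order $1/\sqrt n+\sqrt{d\log(1/\delta)}/(\varepsilon n)$ in the usual range of parameters (Bassily et al., 2014, 2019; Steinke and Ullman, 2016).

For $\ell_1$ geometry, Asi et al. (2021) found the rate up to logarithmic factors, and Bassily et al. (2021) studied $\ell_p$ norms at the same time. Gopi et al. (2023) then obtained, by sampling from a regularized Gibbs measure, the upper bound
$$\sqrt{\frac{\log d}{n}}+\sqrt{\log d}\cdot\frac{\sqrt{d\log(1/\delta)}}{\varepsilon n}.\tag{1}$$
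For $1<p\le2$ their bound has $1/(p-1)$ in place of $\log d$. The first term of (1) is optimal. The second exceeds the known lower bound (Lee et al., 2024) by $\sqrt{\log d}$. Gopi et al. (2023, Section 1.1) considered it plausible that (1) is optimal and left the question open. Later work, most recently that of Gu et al. (2026), has reduced the query complexity while keeping the same risk bound.

The question has a parallel in robust statistics, whose connection to privacy goes back to Dwork and Lei (2009). Marusic, Avella Medina and Rush (2025) study the robustness of Gibbs measures, which they call M-posteriors. Their main idea is that a bounded score limits the influence of an observation on the posterior, and that the tails of the prior then decide how far the posterior can be moved. For convex location losses with bounded score, priors with lighter than exponential tails rule out breakdown, while priors with exponential-like tails form the boundary case. They do not consider privacy.

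A similar distinction appears in connection with the logarithm in (1). A prior with exponential-like tails penalizes all points of the $\ell_1$ sphere about equally, but it has almost no curvature along large coordinates. A strongly log-concave prior has the curvature, but its penalty is larger by a factor $\log d$. We use a product of the two. The exponential-like factor costs only a constant, and it makes the *cube root* of the posterior mode stable in Euclidean distance. Even a very noisy release of this cube root locates the large coordinates of the mode. The light-tailed factor can then be recentered, which makes it much cheaper, and a few rounds remove the logarithm.

Several ingredients come from earlier work. Private sampling from Gibbs measures is due to McSherry and Talwar (2007), and was analyzed for Lipschitz losses and strongly log-concave priors by Minami et al. (2016) and Gopi et al. (2022, 2023). Perturbing a regularized minimizer is due to Chaudhuri et al. (2011). Repeated recentering is the localization method of Feldman et al. (2020), used in $\ell_1$ geometry by Asi et al. (2021). Our cube root is a smooth variant of the map of Mazur (1929). For counting queries, an analogous logarithm was reduced by Steinke and Ullman (2016) and removed by Ghazi et al. (2021) and Dagan and Kur (2022). Our contributions are the following.

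(a) ***Influence on the posterior mode:*** we construct a prior factor with exponential-like tails under which one observation has dimension-free Euclidean influence on the cube root of the mode. We show that a release of this cube root at noise level $s$ yields a new prior whose penalty is only of order $s^{1/3}$.

(b) ***Excess risk guarantees:*** we obtain the privacy term $\sqrt{d\log(1/\delta)}/(\varepsilon n)$, with a universal constant, for both the empirical and the population risk. This answers the question of Gopi et al. (2023) in the negative. It also removes the factor $(p-1)^{-1/2}$ from their privacy term for $\ell_p$, and the corresponding factors for Schatten norms.

(c) ***Minimax optimality:*** we prove matching lower bounds directly for the population risk. They determine the minimax rate for $\ell_p$ and Schatten-$p$ norms with constants that do not depend on $p\in[1,2]$.

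## 2. Preliminaries and motivation

*Notation and statistical framework.* Let $\|\cdot\|$ be a norm on $\mathbb R^d$ with unit ball $B$, and let $\Theta\subset B$ be compact and convex with nonempty interior. The loss $\rho(x,\theta)$ is convex and $1$-Lipschitz in $\theta\in\Theta$, so that its score is bounded by one in the dual norm. Other radii and Lipschitz constants follow by scaling. After subtracting its value at a fixed parameter, we may assume that $\rho$ is bounded.

For a batch $S$ of observations, let $L_S(\theta)$ be the average of $\rho(x,\theta)$ over $x\in S$. We write $L_n$ for the average over the full sample $X_1,\dots,X_n$. When the sample is i.i.d. from $P$, we put $L(\theta)=\mathbb E_P\,\rho(X,\theta)$. The symbols $\lesssim$ and $\asymp$ hide universal constants.

A function $r$ is $\tau$-strongly convex if, for $t\in[0,1]$,
$$r(t\theta+(1-t)\theta')\le t\,r(\theta)+(1-t)\,r(\theta')-\tfrac\tau2\,t(1-t)\|\theta-\theta'\|^2 .$$
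A *regularizer* is a continuous, nonnegative, $1$-strongly convex function on $\Theta$. Throughout, $\Lambda\ge1$ is a number such that some regularizer $r_\star$ is bounded by $\Lambda$.

*Differential privacy.* Two samples are neighbors if they differ in one entry. A mechanism is $(\varepsilon,\delta)$-differentially private if its output laws $Q,Q'$ on neighbors always satisfy $Q(E)\le e^\varepsilon Q'(E)+\delta$. We take $\varepsilon\in(0,1]$ and $\delta\in[0,1/2]$, and write
$$D=\min\{d,\log(1/\delta)\}.$$
For $\Theta=B$, the minimax risk is
$$\mathcal M=\sup_\rho\ \inf_{\hat\theta}\ \sup_P\ \big\{\mathbb E L(\hat\theta)-\min_B L\big\},$$
where the infimum runs over $(\varepsilon,\delta)$-differentially private mechanisms.

We use three facts from Mironov (2017) on the Rényi divergence $R_a(Q\|Q')=\frac1{a-1}\log\int(dQ/dQ')^a\,dQ'$.

1. Between $N(u,s^2I)$ and $N(u',s^2I)$ it equals $a\sum_j(u_j-u'_j)^2/(2s^2)$.
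2. Bounds on it add under adaptive composition.
3. If it is at most $\zeta$ for all neighbors, the mechanism is $\big(\zeta+\frac{\log(1/\delta)}{a-1},\delta\big)$-differentially private.

### 2.1. M-posteriors

Given a regularizer $r$ and numbers $\beta,\mu>0$, consider the density
$$\pi_S(\theta)\propto\exp\{-\beta L_S(\theta)-\beta\mu\,r(\theta)\},\qquad\theta\in\Theta.\tag{2}$$
It is the M-posterior with loss $(\beta/|S|)\rho$ and prior proportional to $e^{-\beta\mu r}$. With $r=r_\star$, one draw from it is the mechanism of Gopi et al. (2023), whose privacy term is $\sqrt{\Lambda d\log(1/\delta)}/(\varepsilon n)$.

### 2.2. Admissible norms

**Definition 1.** A norm is *admissible* if it is of one of the following two types.

- A *variational norm* is given by
$$\|\theta\|^2=\min_{w\in W}\frac1d\sum_{j=1}^d\frac{\theta_j^2}{w_j},$$
where $W\subset[0,\infty)^d$ is compact and convex and contains a strictly positive vector. Here $0/0=0$ and $t/0=\infty$ for $t>0$.
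- A *Schatten-$p$ norm*, $1\le p\le2$, is the $\ell_p$ norm of the singular values of an $m\times m'$ matrix, where $m\le m'$ and $d=mm'$.

We use one notation for both types. For vectors put $m=d$ and $\sigma_j(\theta)=|\theta_j|$. For matrices let $\sigma_1(\theta),\dots,\sigma_m(\theta)$ be the singular values of $\theta/\sqrt{m'}$. Define
$$|\theta|_q=\Big(\frac1m\sum_{j=1}^m\sigma_j(\theta)^q\Big)^{1/q},\qquad\langle\theta,\theta'\rangle=\frac1d\sum_{j=1}^d\theta_j\theta'_j,$$
where the second sum runs over all entries. Then $|\theta|_2^2=\langle\theta,\theta\rangle$, the norms $|\cdot|_q$ increase with $q$, and $|\langle\theta,\theta'\rangle|\le|\theta|_1|\theta'|_\infty$.

The problem is invariant under linear changes of coordinates. We may therefore assume that
$$|\theta|_1\le\|\theta\|\le|\theta|_2.\tag{3}$$
For a Schatten norm, rescale so that $\|\cdot\|=|\cdot|_p$. For a variational norm, rescale the coordinates so that $\mathbf 1=(1,\dots,1)$ maximizes $\sum_j\log w_j$ over $W$. The choice $w=\mathbf 1$ gives the upper bound in (3). First-order optimality gives $\sum_jw_j\le d$ on $W$, and the lower bound follows from the Cauchy–Schwarz inequality.

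### 2.3. Motivating examples

*Sparse models.* The set $W=\{w\ge0:|w|_{p/(2-p)}\le1\}$ gives the norm $|\cdot|_p$, so $\ell_p$ is admissible for $1\le p\le2$. Quantile regression and support vector machines with covariates in $[-1,1]^d$ have nonsmooth losses that are $1$-Lipschitz for the usual $\ell_1$ norm.

*Structured sparsity.* Taking $w\ge0$ constant on prescribed groups, with $|w|_1\le1$, gives a group lasso norm (Bach et al., 2012). The set $\{w\in[0,1]^d:\sum_jw_j\le k\}$ gives a multiple of the $k$-support norm (McDonald et al., 2016).

*Low-rank models.* The Schatten-$1$ norm is the nuclear norm. It is the natural choice for trace regression with a Lipschitz loss and covariates bounded in operator norm.

## 3. The influence of one observation

We bound the effect of one observation first on an M-posterior and then on its mode. All proofs are in the appendices.

### 3.1. Priors with lighter than exponential tails

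The following lemma is known in substance (Gopi et al., 2022, 2023). We include a short proof, which derives part (ii) from the posterior influence function formula of Marusic et al. (2025, Section 4).

**Lemma 1.** *Let $S,S'$ be neighboring batches of size $k$. The M-posteriors (2) satisfy the following.*

1. *(i) $R_a(\pi_{S'}\|\pi_S)\le8a\beta/(\mu k^2)$ for $a\ge2$, and $|\log(\pi_{S'}/\pi_S)|\le4\beta/k$.*
2. *(ii) $|\mathbb E_{\pi_S}f-\mathbb E_{\pi_{S'}}f|\le2/(\mu k)$ for every $1$-Lipschitz function $f$.*
3. *(iii) $\mathbb E_{\pi_S}L_S\le L_S(v)+\mu\,r(v)+d/\beta$ for every $v\in\Theta$.*

Part (iii) involves $r$ only at the comparison point $v$. It therefore suffices to find, privately, a regularizer that is of constant size at *some* nearly optimal point.

### 3.2. A prior factor with exponential-like tails

Define, on the real line,
$$\Phi(u)=u+\frac{u^3}3,\qquad\varphi=\Phi^{-1},\qquad h(t)=\int_0^t\arctan\varphi(v)\,dv .$$
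The function $\varphi$ is a smoothed cube root. The function $h$ is even and convex with bounded derivative, so $e^{-h}$ has exponential-like tails in the sense of Marusic et al. (2025, Section 5).

An odd function $g$ acts on vectors coordinatewise. On a matrix with singular value decomposition $\theta=\sqrt{m'}\,U\operatorname{diag}(\sigma_j)V^\top$ it acts by $g(\theta)=\sqrt{m'}\,U\operatorname{diag}(g(\sigma_j))V^\top$. Put
$$H(\theta)=\frac1m\sum_{j=1}^mh(\sigma_j(\theta)).$$

**Lemma 2.** *The function $H$ is convex and differentiable, $0\le H\le2$ on $B$, and*
$$\langle\nabla H(\theta)-\nabla H(\theta'),\theta-\theta'\rangle\ge|\varphi(\theta)-\varphi(\theta')|_2^2,$$
*where the gradient is taken with respect to $\langle\cdot,\cdot\rangle$.*

After multiplying the prior in (2) by $e^{-\beta\mu H}$, the mode of the M-posterior is
$$\theta_S=\operatorname*{argmin}_{\theta\in\Theta}\ \{L_S(\theta)+\mu\,r(\theta)+\mu H(\theta)\}.\tag{4}$$

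**Proposition 1.** *For every regularizer $r$ and all neighboring batches $S,S'$ of size $k$,*
$$\|\theta_S-\theta_{S'}\|\le\frac2{\mu k},\qquad|\varphi(\theta_S)-\varphi(\theta_{S'})|_2\le\frac1{\mu k}.$$

The first inequality is the usual stability of a regularized M-estimator. For the $\ell_1$ norm, converting it into a bound on $|\theta_S-\theta_{S'}|_2$ loses a factor $\sqrt d$. The second inequality avoids this loss, which makes $\varphi(\theta_S)$ suitable for Gaussian perturbation.

## 4. Excess risk guarantees

### 4.1. Learning the center of the prior

We need norms that interpolate between $\|\cdot\|$ and $|\cdot|_2$. For $b\in(0,1/3]$ define, in the variational and the Schatten case respectively,
$$\|\theta\|_{[b]}^2=\min_{w\in W}\frac1d\sum_j\frac{\theta_j^2}{w_j^{1-b}},\qquad\quad\|\theta\|_{[b]}=|\theta|_{p_b}\ \text{ with }\ \frac1{p_b}=\frac{1-b}p+\frac b2 .$$
Parts (i)–(iii) below are standard properties of interpolation norms; see Lindenstrauss and Tzafriri (1979) and Ball et al. (1994). Part (iv) is the reason for using a cube root.

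**Lemma 3.** *For $b\in(0,1/3]$, the function $\|\cdot\|_{[b]}$ is a norm with the following properties.*

1. *(i) $\|\theta\|\le\|\theta\|_{[b]}\le|\theta|_2$.*
2. *(ii) For every $c\in\mathbb R^d$, the function $\theta\mapsto b^{-1}\|\theta-c\|_{[b]}^2$ is a regularizer.*
3. *(iii) $\|\theta\|_{[b]}\le\|\theta\|^{1-3b}\,\|\theta\|_{[1/3]}^{3b}$.*
4. *(iv) $\|\Phi(\varphi(\theta)+z)-\theta\|_{[1/3]}\lesssim(1+|z|_6)^3$ for all $\theta\in B$ and $z\in\mathbb R^d$.*

Let $\varrho=\max_B|\theta|_2$, so that $1\le\varrho\le\sqrt m$ by (3). Taking $c=0$ and $b=1/(3\log(e\varrho))$ in (i)–(iii) shows that one can always choose
$$\Lambda\lesssim\log(e\varrho)\lesssim\log(2m).\tag{5}$$

Although $\|\theta\|_{[1/3]}$ can be polynomially large in $d$ on $B$, the reconstruction error in (iv) is not. To exploit this, define
$$c(y)=\operatorname*{argmin}_{\theta\in\Theta}\|\theta-\Phi(y)\|_{[1/3]},\qquad r^y(\theta)=54\,\|\theta-c(y)\|_{[1/54]}^2 .$$
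By Lemma 3(ii), the minimizer is unique and $r^y$ is a regularizer for every $y$.

**Proposition 2.** *Let $\theta\in\Theta$, $s\ge1$ and $Y=\varphi(\theta)+sZ$, where $Z$ has i.i.d. standard normal entries. Then $\mathbb E\,r^Y(\theta)\lesssim s^{1/3}$.*

A cheaper prior can be given more weight. This stabilizes the next mode and allows a release with less noise. Since the penalty grows only like $s^{1/3}$, repeating the step brings both the noise and the penalty down to constants.

### 4.2. The mechanism

Suppose that $\log(1/\delta)\le d$; the other case needs only a single draw from (2). Let $T$ be the smallest positive integer with $4^T\ge\Lambda$, and put
$$\eta=\frac{\varepsilon}{\sqrt{8\log(1/\delta)}},\qquad\alpha=\frac{\sqrt d}{\eta n}.$$
The stages are run in the order $T,T-1,\dots,0$. Stage $t$ receives the share $\lambda_t$, where $\lambda_T=1/4$ and $\lambda_t=2^{-t-2}$ for $t<T$. There are two versions.

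- In the *empirical version*, every batch $S_t$ is the full sample, and $\iota=0$.
- In the *population version*, the $S_t$ are disjoint batches of sizes $\lceil\lambda_tn\rceil$, and $\iota=1$.

The weights of the priors are
$$\mu_T=\frac\alpha{4^T}+\frac{\iota}{2^T\sqrt n},\qquad\mu_t=\frac\alpha{4^t}+\frac\iota{\sqrt n}\quad(0\le t<T).$$
Starting from $r_T=r_\star$, the mechanism proceeds as follows.

1. For $t=T,\dots,1$, compute the mode $\theta_t$ in (4) from $(S_t,\mu_t,r_t)$. With fresh standard Gaussian noise $Z_t$, release
$$Y_t=\varphi(\theta_t)+4\cdot8^tZ_t,$$
and set $r_{t-1}=r^{Y_t}$.
2. Output one draw $\hat\theta$ from the M-posterior (2) with $(S_0,\mu_0,r_0)$ and $\beta=\mu_0\eta^2n^2/128$.

**Theorem 1.** *Let the norm be admissible, $\varepsilon\in(0,1]$ and $\delta\in[0,1/2]$. There is an $(\varepsilon,\delta)$-differentially private mechanism such that, for every sample,*
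$$\mathbb EL_n(\hat\theta)-\min_\Theta L_n\lesssim\frac{\sqrt{dD}}{\varepsilon n}.$$
*There is also an $(\varepsilon,\delta)$-differentially private mechanism such that, for an i.i.d. sample from any $P$,*
$$\mathbb EL(\hat\theta)-\min_\Theta L\lesssim\sqrt{\frac\Lambda n}+\frac{\sqrt{dD}}{\varepsilon n}.$$

The geometry now enters only through $\sqrt{\Lambda/n}$, which is the nonprivate rate of mirror descent. For $\ell_p$ norms the empirical bound matches the lower bound of Lee et al. (2024) in the range covered there.

## 5. Minimax optimality

### 5.1. Lower bounds

For $\ell_p$ and Schatten-$p$ norms put $\kappa=\min\{1/(p-1),\log(2m)\}$. For any other admissible norm put $\kappa=1$.

**Theorem 2.** *Let the norm be admissible, $n\ge2$, $\varepsilon\in(0,1]$ and $0\le\delta\le n^{-2}$. Then*
$$\mathcal M\gtrsim\min\Big\{1,\ \sqrt{\frac\kappa n}+\frac{\sqrt{dD}}{\varepsilon n}\Big\}.$$
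*For $\ell_p$ and Schatten-$p$ norms with $1\le p\le2$, the reverse inequality holds as well.*

The statistical term is classical. The privacy term is proved by fingerprinting (Bun et al., 2018; Dwork et al., 2015), with group privacy supplying the dependence on $\delta$ as in Steinke and Ullman (2016). We apply these ideas directly to i.i.d. samples, so that no factor is lost in passing from empirical to population risk.

**Remark 1.** Take $\Theta=B$, $\varepsilon=1$ and $\delta=0$, and let $n\to\infty$. Theorems 1 and 2 then force $\Lambda\gtrsim\kappa$. Thus (1) cannot be improved by inserting a better fixed regularizer into the bound of Gopi et al. (2023).

### 5.2. Examples

**Example 1** (Sparse models). For the $\ell_1$ norm, Theorem 2 gives the rate in the abstract. Suppose that $\log(1/\delta)\le d/\log d$ and
$$\frac{\sqrt{d\log d\,\log(1/\delta)}}\varepsilon\le n\le\frac{d\log(1/\delta)}{\varepsilon^2\log d}.$$
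Then both (1) and the pure-privacy rate $d/(\varepsilon n)$ exceed the bound of Theorem 1 by a factor of order at least $\sqrt{\log d}$.

**Example 2** (Group lasso). With $G$ groups of equal size we have $\varrho=\sqrt G$. By (5), the excess risk is at most of order $\sqrt{\log(2G)/n}+\sqrt{dD}/(\varepsilon n)$, and the second term cannot be improved.

**Example 3** (Nuclear norm). Under the conditions of Theorem 2,
$$\mathcal M\asymp\min\Big\{1,\ \sqrt{\frac{\log(2m)}n}+\frac{\sqrt{mm'D}}{\varepsilon n}\Big\}.$$
This removes a factor $\sqrt{\log m}$ from the privacy term of Gopi et al. (2023).

## 6. Discussion

As the norm moves from $\ell_2$ to $\ell_1$, the statistical error of Lipschitz convex optimization grows by $\sqrt{\log d}$. Our results show that the cost of privacy does not grow at all. With a single fixed prior, both terms are charged for the range of the regularizer. Learning the center of the prior separates them, and the boundary case of exponential-like tails is what makes this learning affordable.

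Our guarantees concern exact minimization and sampling. Every step is a convex program or a draw from a log-concave density, but we have not analyzed the running time. For general variational norms we have proved optimality only of the privacy term. It would be interesting to know whether the same privacy term is attainable for every norm with bounded cotype 2 constant, where no substitute for the cube root is apparent.

## Appendix A. Proofs of main results

### A.1. Proofs of Section 3

**Proof of Proposition 1.** Write $\theta=\theta_S$ and $\theta'=\theta_{S'}$. Compare the objective (4) at $\theta$ and at $\theta+t(\theta'-\theta)$, use the $\mu$-strong convexity of $L_S+\mu r$, divide by $t$ and let $t\downarrow0$. This gives
$$(L_S+\mu r)(\theta')-(L_S+\mu r)(\theta)+\mu\langle\nabla H(\theta),\theta'-\theta\rangle\ge\tfrac\mu2\|\theta-\theta'\|^2 .$$
Add the same inequality with the roles of $S$ and $S'$ exchanged. Since $L_S-L_{S'}$ is $(2/k)$-Lipschitz, Lemma 2 yields
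$$\|\theta-\theta'\|^2+|\varphi(\theta)-\varphi(\theta')|_2^2\le\frac2{\mu k}\|\theta-\theta'\|.$$
The first claim follows at once. The second follows because $2x/(\mu k)-x^2\le(\mu k)^{-2}$ for all real $x$. ∎

### A.2. Proofs of Section 4

**Proof of Proposition 2.** Both $\theta$ and $c(Y)$ lie in $\Theta$, so $\|\theta-c(Y)\|\le2$. By the definition of $c(Y)$ and Lemma 3(iv),
$$\|\theta-c(Y)\|_{[1/3]}\le2\,\|\theta-\Phi(Y)\|_{[1/3]}\lesssim(1+s|Z|_6)^3 .$$
Lemma 3(iii) with $b=1/54$ now gives
$$r^Y(\theta)\le216\,\|\theta-c(Y)\|_{[1/3]}^{1/9}\lesssim(1+s|Z|_6)^{1/3}.$$
For vectors, $\mathbb E|Z|_6\le15^{1/6}<2$. For matrices, $\mathbb E|Z|_6\le\mathbb E\|Z\|_{\rm op}/\sqrt{m'}\le2$, because $\mathbb E\|Z\|_{\rm op}\le\sqrt m+\sqrt{m'}$ (Vershynin, 2018, Theorem 7.3.1). Jensen's inequality finishes the proof. ∎

**Proof of Theorem 1.** We first record the standard link between stability and generalization (Bousquet and Elisseeff, 2002). Let $S=(X_1,\dots,X_k)$ be i.i.d., and let $S^i$ be $S$ with $X_i$ replaced by an independent copy. For a fixed regularizer, let $\vartheta(S)$ be either the mode (4) or a draw from (2). By Proposition 1 or Lemma 1(ii), respectively,
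$$\mathbb E\big[L(\vartheta(S))-L_S(\vartheta(S))\big]=\frac1k\sum_{i=1}^k\mathbb E\big[\rho(X_i,\vartheta(S^i))-\rho(X_i,\vartheta(S))\big]\le\frac2{\mu k}.\tag{6}$$
Below, $\mathcal L=L_n$ if $\iota=0$ and $\mathcal L=L$ if $\iota=1$.

**Case 1: $\log(1/\delta)>d$.** Draw once from (2), using the full sample and
$$r=r_\star,\qquad\beta=\frac{\varepsilon n}4,\qquad\mu=\frac d{\Lambda\varepsilon n}+\frac\iota{\sqrt{\Lambda n}}.$$
By Lemma 1(i) this is $(\varepsilon,0)$-differentially private. By Lemma 1(iii) and (6), its excess risk is at most
$$\mu\Lambda+\frac d\beta+\frac{2\iota}{\mu n}\le\frac{5d}{\varepsilon n}+3\iota\sqrt{\frac\Lambda n}.$$

**Case 2: $\log(1/\delta)\le d$.** We use the mechanism of Section 4.2 and write $n_t=|S_t|$. Note that $4^{T-1}\le\Lambda\le4^T$.

In the population version we may assume $n\ge8\Lambda$, since otherwise any fixed point has excess risk at most $2\lesssim\sqrt{\Lambda/n}$. Then $T+1\le2\Lambda\le n/4$. Hence $\sum_t\lceil\lambda_tn\rceil\le3n/4+T+1\le n$, and the disjoint batches exist.

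*Privacy.* Let $a=1+2\log(1/\delta)/\varepsilon$, so that $2\le a\le4\log(1/\delta)/\varepsilon$. Fix two neighboring samples and condition on the releases made before stage $t$. This fixes the regularizer $r_t$.

For $t\ge1$, Proposition 1 and the bound $\mu_t\ge\alpha4^{-t}$ show that the Rényi divergence of order $a$ of $Y_t$ is at most
$$\frac{a\,d}{2(4\cdot8^t\mu_tn_t)^2}\le a\Big(\frac{2^{-t-2}\eta n}{n_t}\Big)^2\le a\Big(\frac{\lambda_t\eta n}{n_t}\Big)^2.$$
For $t=0$, Lemma 1(i) gives the same bound, because $8a\beta/(\mu_0n_0^2)=a(\lambda_0\eta n/n_0)^2$.

In the empirical version these bounds sum to $a\eta^2\sum_t\lambda_t^2\le a\eta^2$. In the population version each is at most $a\eta^2$, and the conditional divergence is zero at every stage whose batch is unchanged. In both versions the total is therefore at most $a\eta^2\le\varepsilon/2$. Since $\log(1/\delta)/(a-1)=\varepsilon/2$, the mechanism is $(\varepsilon,\delta)$-differentially private.

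*Accuracy.* Let $\theta_{T+1}$ minimize $\mathcal L$ over $\Theta$, and put $\theta_0=\hat\theta$. Condition on all batches and noise used before stage $t$. Then $r_t$ and $\theta_{t+1}$ are fixed, and in the population version $S_t$ is still i.i.d. from $P$.

For $t\ge1$, compare the objective (4) at $\theta_t$ and at $\theta_{t+1}$. Using $r_t\ge0$, $0\le H\le2$ and, when $\iota=1$, inequality (6), we obtain
$$\mathbb E\mathcal L(\theta_t)-\mathbb E\mathcal L(\theta_{t+1})\le\mu_t\big(\mathbb E\,r_t(\theta_{t+1})+2\big)+\frac{2\iota}{\mu_tn_t}.\tag{7}$$
By Lemma 1(iii), this also holds for $t=0$ after adding $d/\beta=128\alpha^2/\mu_0\le128\alpha$ to the right side.

For $t=T$ we have $r_T\le4^T$ and $n_T\ge n/4$. The right side of (7) is thus $\lesssim\alpha+\iota\,2^T/\sqrt n$.

For $t<T$, Proposition 2, applied conditionally on $\theta_{t+1}$, gives
$$\mathbb E\,r_t(\theta_{t+1})\lesssim(4\cdot8^{t+1})^{1/3}\lesssim2^t .$$
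Since $n_t\ge2^{-t-2}n$, the right side of (7) is $\lesssim\alpha2^{-t}+\iota\,2^t/\sqrt n$.

Summing over $t$ and using $2^T\le2\sqrt\Lambda$, we conclude that
$$\mathbb E\mathcal L(\hat\theta)-\min_\Theta\mathcal L\lesssim\alpha+\iota\sqrt{\Lambda/n}.$$
Since $\alpha=\sqrt{8dD}/(\varepsilon n)$, both claims follow. ∎

### A.3. Proofs of Section 5

**Proof of Theorem 2.** For the upper bound, note that $\|\theta\|^2/(2(p-1))$ is a regularizer for $\ell_p$ and Schatten-$p$ norms with $1<p\le2$, by (12) below. Together with (5), this allows $\Lambda\lesssim\kappa$. Now apply Theorem 1 and the trivial bound $\mathcal M\le2$.

For the lower bound, it suffices to consider linear $1$-Lipschitz losses $\ell(x,\cdot)$ and outputs restricted to a compact convex set $K\subset B$ of our choice. Indeed, the loss
$$\rho(x,\theta)=\tfrac12\{\ell(x,\theta)+\operatorname{dist}(\theta,K)\}$$
is convex and $1$-Lipschitz on $B$. If $\theta'$ is a point of $K$ nearest to $\theta$, then $\ell(x,\theta')\le2\rho(x,\theta)$. Hence the excess $\ell$-risk of $\theta'$ over $K$ is at most twice the excess $\rho$-risk of $\theta$ over $B$.

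**The statistical term.** We choose unit vectors $e_1,\dots,e_k$ and biorthogonal functionals $e_j^*$ such that every sum $\sum_j\pm e_j^*$ has dual norm at most $6$, and $\log(2k)\gtrsim\kappa$.

For $\ell_p$ and Schatten-$p$ norms, take $k=\min\{m,\lceil\exp\kappa\rceil\}$ coordinates or diagonal entries. The dual norm is then $k^{1-1/p}\le k^{p-1}\le(2\exp\kappa)^{p-1}\le6$. For other norms take $k=1$.

Let $K=\operatorname{conv}\{\pm e_j\}$ and $\ell(x,\theta)=-\frac16\sum_jx_je_j^*(\theta)$ for $x\in\{\pm1\}^k$. Put $\tau^2=\min\{1,\log(2k)/(7n)\}$. Draw $(j,\omega)$ uniformly from $\{1,\dots,k\}\times\{\pm1\}$. Let $P$ have independent coordinates, with mean $\omega\tau$ in coordinate $j$ and mean zero elsewhere. Its Kullback–Leibler divergence from the uniform law is at most $\tau^2$.

An output $\hat\theta\in K$ defines a randomized guess, which equals $(j',\omega')$ with probability $(\omega'e_{j'}^*(\hat\theta))_+$ and otherwise abstains. Under uniform data the guess is correct with probability at most $1/(2k)$. If it were correct with probability at least $3/4$ under $P$, the data processing inequality would give
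$$n\tau^2\ge\mathrm{kl}\big(\tfrac34,\tfrac1{2k}\big)\ge\tfrac16\log(2k),$$
where $\mathrm{kl}$ is the binary divergence. This contradicts the choice of $\tau$. The expected excess risk is therefore
$$\tfrac\tau6\,\mathbb E\big[1-\omega e_j^*(\hat\theta)\big]\ge\tau/24\gtrsim\min\{1,\sqrt{\kappa/n}\}.$$

**The privacy term.** By the previous step we may assume $n\ge10^4$. In particular $D\ge1$. We may also assume $\varepsilon\ge1/n$, since raising $\varepsilon$ to $1/n$ enlarges the class of mechanisms and leaves the claimed bound unchanged. Put
$$c_0=10^{-4},\qquad N=\lfloor\sqrt{d/D}\rfloor\ge1,\qquad\gamma=\min\Big\{1,\frac{c_0ND}{\varepsilon n}\Big\}.$$

Draw $\nu$ uniformly from $[-1,1]^d$. Given $\nu$, draw $\xi_1,\dots,\xi_N\in\{\pm1\}^d$ independently, each with independent entries and mean $\nu$, and let $\bar\xi$ be their average. Put $\xi_0=0$. The observations are $X_l=\xi_{J_l}$, where the labels $J_l$ are i.i.d., independent of $(\nu,\xi)$, and equal to each $i\in\{1,\dots,N\}$ with probability $\gamma/N$ and to $0$ otherwise. Given $\xi$, the sample is i.i.d. from a law $P$.

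Take $K=\{|\theta|_2\le1\}$, which lies in $B$ by (3), and
$$\ell(x,\theta)=-A^{-1}\langle x,\theta\rangle\,\mathbf 1\{|x|_\infty\le A\}.$$
This loss is $1$-Lipschitz by (3). The universal constant $A$ is chosen so that $\mathbb P(|\xi_i|_\infty>A)\le0.01$. For vectors, $A=1$ works. For matrices, such an $A$ exists because $\xi_i$ is marginally a uniform random sign matrix, whose expected operator norm is $\lesssim\sqrt{m'}$ (Vershynin, 2018, Theorem 4.4.5).

Let $\hat\theta\in K$ be the output of a private mechanism. We have $\bar\xi\in K$ and $\mathbb E|\bar\xi|_2^2\ge\mathbb E|\nu|_2^2=1/3$. Also $|\langle\xi_i,\theta\rangle|\le1$ on $K$. Comparing $\hat\theta$ with $\bar\xi$ therefore gives
$$\mathbb E\big[L(\hat\theta)-\min_KL\big]\ge\frac\gamma A\Big(\frac13-0.02-\mathbb E\langle\bar\xi,\hat\theta\rangle\Big).\tag{8}$$

Laplace's rule of succession gives $\mathbb E[\nu\mid\xi]=N\bar\xi/(N+2)$, and $\hat\theta$ is independent of $\nu$ given $\xi$. With $U_i(\theta)=\langle\xi_i-\nu,\theta\rangle$, it follows that
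$$\sum_{i=1}^N\mathbb E\,U_i(\hat\theta)=\frac{2N}{N+2}\,\mathbb E\langle\bar\xi,\hat\theta\rangle.\tag{9}$$

Fix $i\ge1$ and let $M$ be the number of labels equal to $i$. It is binomial with mean $\bar M=\gamma n/N$, and $\varepsilon\bar M\le c_0D$. Let $\hat\theta'$ be the output when these $M$ observations are replaced by $0$. Given $\nu$, it is independent of $\xi_i$. Hoeffding's lemma then gives
$$\mathbb E\exp\{tU_i(\hat\theta')\}\le\exp\{t^2/(2d)\},\qquad t>0.\tag{10}$$

Let $Q$ and $Q'$ be the laws of $\hat\theta$ and $\hat\theta'$ given $(\nu,\xi,J)$. Applying the definition of privacy $M$ times gives $Q(E)\le e^{M\varepsilon}Q'(E)+\delta_M$, where $\delta_M=\delta Me^{(M-1)\varepsilon}$. The measure $Q_1=\min\{Q,e^{M\varepsilon}Q'\}$ thus has mass at least $1-\delta_M$.

Integrate the inequality $y\le e^y-1$ against $Q_1$, with $y=tU_i-M\varepsilon-t^2/(2d)$, and use $|U_i|\le2$ on the remaining mass. This gives
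$$t\int U_i\,dQ\le M\varepsilon+\frac{t^2}{2d}+\int e^{tU_i-t^2/(2d)}\,dQ'-1+(1+2t)\delta_M .$$
Taking expectations, using (10) and writing $\Delta=\mathbb E\delta_M$, we obtain
$$\mathbb E\,U_i(\hat\theta)\le\frac{\varepsilon\bar M+\Delta}t+\frac t{2d}+2\Delta.$$

If $\delta=0$, then $\Delta=0$. Otherwise, the bounds $e^\varepsilon-1\le2\varepsilon$ and $\varepsilon\bar M\le c_0\log(1/\delta)$ give
$$\Delta=\delta\bar M\Big(1+\frac{\bar M}n(e^\varepsilon-1)\Big)^{n-1}\le\delta\bar Me^{2\varepsilon\bar M}\le\delta^{3/4}\bar M\le n^{-3/2}\bar M .$$
In either case $\Delta\le\varepsilon\bar M\le c_0D$ and $N\Delta\le n^{-1/2}$. The choice $t=2\sqrt{c_0dD}$ now yields
$$N\,\mathbb E\,U_i(\hat\theta)\le2\sqrt{c_0}+2n^{-1/2}\le0.04 .$$
Since $2N/(N+2)\ge2/3$, identity (9) gives $\mathbb E\langle\bar\xi,\hat\theta\rangle\le0.06$. By (8), the expected excess risk is at least
$$\frac\gamma{4A}\gtrsim\min\Big\{1,\frac{\sqrt{dD}}{\varepsilon n}\Big\}.$$
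The larger of the statistical and privacy bounds proves the theorem. ∎

## Appendix B. Proofs of supporting results

**Proof of Lemma 1.** We begin with an argument of Maurey (1991). Let $\pi\propto e^{-V}$ on $\Theta$ with $V$ $\tau$-strongly convex, and let $f$ be $G$-Lipschitz. Since $Gx/2-\tau x^2/8\le G^2/(2\tau)$ for all $x$,
$$\sqrt{e^{f(\theta)-V(\theta)}\,e^{-f(\theta')-V(\theta')}}\le e^{G^2/(2\tau)}\,e^{-V((\theta+\theta')/2)} .$$
The Prékopa–Leindler inequality gives $\mathbb E_\pi e^f\,\mathbb E_\pi e^{-f}\le e^{G^2/\tau}$. Apply Jensen's inequality to the second factor, and separately replace $f$ by $tf$ and let $t\to0$. This yields
$$\mathbb E_\pi e^{f-\mathbb E_\pi f}\le e^{G^2/\tau},\qquad\operatorname{Var}_\pi f\le G^2/\tau.\tag{11}$$

(i) The function $u=\beta(L_S-L_{S'})$ is $(2\beta/k)$-Lipschitz, and $\pi_{S'}/\pi_S=e^u/\mathbb E_{\pi_S}e^u$. The oscillation of $u$ on $\Theta$ is at most $4\beta/k$, which proves the second claim. By Jensen's inequality and (11) with $\tau=\beta\mu$,
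$$R_a(\pi_{S'}\|\pi_S)\le\frac1{a-1}\log\mathbb E_{\pi_S}e^{a(u-\mathbb E_{\pi_S}u)}\le\frac{4a^2\beta}{(a-1)\mu k^2}\le\frac{8a\beta}{\mu k^2}.$$

(ii) For $t\in[0,1]$, the density $\pi_t\propto e^{tu}\pi_S$ is the M-posterior of a mixture of the two empirical distributions. Its potential is again $\beta\mu$-strongly convex. Differentiation gives the posterior influence formula
$$\partial_t\pi_t=\pi_t\,(u-\mathbb E_{\pi_t}u).$$
By the Cauchy–Schwarz inequality and (11), $|\partial_t\mathbb E_{\pi_t}f|=|\operatorname{Cov}_{\pi_t}(f,u)|\le2/(\mu k)$. Now integrate over $t$.

(iii) Let $V=\beta(L_S+\mu r)$, shifted to have minimum zero at a point $\theta^\circ$, and put $I(t)=\int_\Theta e^{-tV}$. For $t\ge1$, convexity gives $tV(\theta^\circ+(\theta-\theta^\circ)/t)\le V(\theta)$. A change of variables then shows that $I(t)\ge t^{-d}I(1)$. Hence $\mathbb E_{\pi_S}V=-I'(1)/I(1)\le d$, and the claim follows because $r\ge0$. ∎

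**Proof of Lemma 2.** Since $|h'|\le\pi/2$, we have $0\le H(\theta)\le\frac\pi2|\theta|_1\le2$ on $B$. For real $t=\Phi(u)$ and $t'=\Phi(u')$, the Cauchy–Schwarz inequality gives
$$(h'(t)-h'(t'))(t-t')=\int_{u'}^u\frac{dv}{1+v^2}\int_{u'}^u(1+v^2)\,dv\ge(u-u')^2=(\varphi(t)-\varphi(t'))^2 .$$
For vectors, $\nabla H(\theta)=h'(\theta)$, and we average this inequality over the coordinates.

For matrices, put
$$\tilde\theta=\frac1{\sqrt{m'}}\begin{pmatrix}0&\theta\\ \theta^\top&0\end{pmatrix}.$$
Then $\langle\theta,\theta'\rangle=\operatorname{tr}(\tilde\theta\tilde\theta')/(2m)$ and $H(\theta)=\operatorname{tr}h(\tilde\theta)/(2m)$. For odd $g$, the spectral calculus gives $g(\tilde\theta)=\widetilde{g(\theta)}$. The usual formula for the derivative of a trace function therefore shows that $\nabla H(\theta)=h'(\theta)$.

Let $(t_i,v_i)$ and $(t'_j,v'_j)$ be orthonormal eigenpairs of $\tilde\theta$ and $\tilde\theta'$. For any functions $f,g$,
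$$\operatorname{tr}\big[(f(\tilde\theta)-f(\tilde\theta'))(g(\tilde\theta)-g(\tilde\theta'))\big]=\sum_{i,j}(f(t_i)-f(t'_j))(g(t_i)-g(t'_j))\,(v_i^\top v'_j)^2 .$$
Apply this with $(f,g)=(h',\mathrm{id})$ and with $(f,g)=(\varphi,\varphi)$, and use the scalar inequality term by term.

In both cases $\nabla H$ is monotone, so $H$ is convex. ∎

**Proof of Lemma 3.** We use two inequalities from Ball et al. (1994). For $1\le q\le2$ and vectors or matrices $\theta,\theta'$,
$$\tfrac12\big(|\theta+\theta'|_q^2+|\theta-\theta'|_q^2\big)\ge|\theta|_q^2+(q-1)|\theta'|_q^2.\tag{12}$$
For $q\ge2$ and real $x,y$,
$$\big(\tfrac12|x+y|^q+\tfrac12|x-y|^q\big)^{2/q}\le x^2+(q-1)y^2.\tag{13}$$
For part (ii) it suffices to prove
$$\tfrac12\big(\|\theta+\theta'\|_{[b]}^2+\|\theta-\theta'\|_{[b]}^2\big)\ge\|\theta\|_{[b]}^2+\tfrac b2\|\theta'\|_{[b]}^2.\tag{14}$$
Indeed, (14) and (i) show that the continuous function $t\mapsto b^{-1}\|\theta+tv\|_{[b]}^2-t^2\|v\|^2/2$ is midpoint convex, and hence convex, for all $\theta$ and $v$.

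For part (iv), put $u=\varphi(\theta)$. The definition of $\Phi$ gives $\sigma_j(u)^3\le3\sigma_j(\theta)$.

**Variational norms.** Define the norm
$$N_b(g)=\max_{w\in W}\Big(\frac1d\sum_jg_j^2w_j^{1-b}\Big)^{1/2}.$$
The function $2\langle g,\theta\rangle-d^{-1}\sum_jg_j^2w_j^{1-b}$ is concave in $g$ and convex in $w$, and $W$ is compact. The minimax theorem gives
$$\|\theta\|_{[b]}^2=\sup_g\{2\langle g,\theta\rangle-N_b(g)^2\}.\tag{15}$$
Thus $\|\cdot\|_{[b]}$ is the norm dual to $N_b$. The case $b=0$ confirms that Definition 1 defines a norm.

(i) The upper bound follows by taking $w=\mathbf 1$. The lower bound follows from $w_j^{1-b}\le(1-b)w_j+b$ and $(1-b)w+b\mathbf 1\in W$.

(ii) Put $q=2/b$. We have $N_b(g)^2=\Psi(|g_1|^q,\dots,|g_d|^q)$, where
$$\Psi(v)=\max_{w\in W}\frac1d\sum_jv_j^bw_j^{1-b}.$$
The function $\Psi$ is concave, being a partial maximum of a jointly concave function over a convex set. By concavity and (13),
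$$\tfrac12\big(N_b(g+g')^2+N_b(g-g')^2\big)\le\max_{w\in W}\frac1d\sum_j\big(g_j^2+(q-1)g_j'^2\big)w_j^{1-b}\le N_b(g)^2+q\,N_b(g')^2 .$$
In (15), test $\theta\pm\theta'$ against $g\pm g'$. The left side of (14) is then at least
$$2\langle g,\theta\rangle-N_b(g)^2+2\langle g',\theta'\rangle-q\,N_b(g')^2 .$$
Maximizing over $g$ and $g'$ proves (14).

(iii) Let $w$ and $v$ attain the minima defining $\|\theta\|$ and $\|\theta\|_{[1/3]}$. With $t=(1-3b)/(1-b)$, the vector $\bar w=tw+(1-t)v$ lies in $W$ and satisfies $\bar w_j^{1-b}\ge w_j^{1-3b}v_j^{2b}$. Hölder's inequality gives
$$\|\theta\|_{[b]}^2\le\frac1d\sum_{j:\theta_j\ne0}\Big(\frac{\theta_j^2}{w_j}\Big)^{1-3b}\Big(\frac{\theta_j^2}{v_j^{2/3}}\Big)^{3b}\le\|\theta\|^{2(1-3b)}\,\|\theta\|_{[1/3]}^{6b}.$$

(iv) Coordinatewise,
$$|\Phi(u+z)-\Phi(u)|=|z+u^2z+uz^2+z^3/3|\le|z|+\tfrac32u^2|z|+|z|^3 .$$
The norm $\|\cdot\|_{[1/3]}$ is monotone in the absolute values of the coordinates. By (i), the first and last terms have norms at most $|z|_6$ and $|z|_6^3$. For the middle term, let $w$ attain the minimum defining $\|\theta\|$. By Hölder's inequality and $u_j^6\le9\theta_j^2$,
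$$\|u^2z\|_{[1/3]}^2\le\frac1d\sum_j\Big(\frac{u_j^6}{w_j}\Big)^{2/3}z_j^2\le\big(9\|\theta\|^2\big)^{2/3}|z|_6^2 .$$
Since $\|\theta\|\le1$, this proves (iv).

**Schatten norms.** Part (i) holds because $p\le p_b\le2$. Inequality (14) follows from (12), since $p_b-1\ge1-1/p_b\ge b/2$. Part (iii) is Hölder's inequality for the singular values, since $1/p_b=(1-3b)/p+3b/p_{1/3}$.

For (iv), note that $\Phi(u)=u+uu^\top u/(3m')$. Hence $\Phi(u+z)-\Phi(u)$ is the sum of $z$ and seven terms of the form $v_1v_2^\top v_3/(3m')$, where each $v_i\in\{u,z\}$ and at least one $v_i$ equals $z$. We have
$$\frac1{p_{1/3}}=\frac1{3p}+\frac1{3p}+\frac16 .$$
Hölder's inequality for Schatten norms therefore bounds the $|\cdot|_{p_{1/3}}$ norm of each of these terms by $|z|_6\max\{|u|_{3p},|z|_{3p}\}^2$. Finally, $|u|_{3p}^3\le3|\theta|_p\le3$, and both $|z|_{3p}$ and $|z|_{p_{1/3}}$ are at most $|z|_6$. This proves (iv). ∎
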